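\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\def\Gnn{{\mathcal G}(n,n)}
\def\Gnp{{\mathcal G}(n,p)}
\def\Gnnp{{\mathcal G}(n,n,p)}
\def\rmin{{f_{\min}}}
\def\fKn{{f_{\rm Kneser}}}

\begin{document}

\title{\bf Short proofs for minimum difference representations and Kneser ranks of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rmin(G)$ be the least $k$ for which one can give each vertex $v$ of the graph $G$ a set $A_v$ so that $uv$ is an edge exactly when both $A_u\setminus A_v$ and $A_v\setminus A_u$ have at least $k$ elements. F\"uredi and Kantor proved that almost all bipartite graphs on $n+n$ vertices satisfy
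\[ \rmin(G)\geq cn/\log n. \]
We give a short proof with the same constant. Their structural analysis of reduced representations is replaced by recording two non-neighbors of each vertex.

An extension of the argument gives a lower bound of the same order for the random graph $\Gnp$, which answers one of their questions. We also obtain their matching upper bounds, stated for the Kneser rank, by a greedy construction that does not use the Frieze--Reed theorem.
\end{abstract}

\section{Representations by disjoint sets}

One way to describe a graph $G$ is to attach a finite set $A_v$ to each vertex $v$ and to decide adjacency by comparing the sets. In a {\em Kneser representation of rank $k$} the $A_v$ are distinct $k$-element sets, and the edges are the disjoint pairs. The least possible rank is the {\em Kneser rank} $\fKn(G)$.

We write $[n]=\{1,\dots,n\}$, and logarithms are natural. Throughout, $0<p<1$ is fixed,
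\[ q:=1-p, \qquad \mu:=\max\{p,q\}, \]
and implied constants may depend on $p$. The binomial random graph on $[n]$ is denoted by $\Gnp$. F\"uredi and Kantor~\cite{FK} found the order of magnitude of its Kneser rank.

\begin{theorem}[\cite{FK}]\label{th:kneser}
With high probability $G\in\Gnp$ has $\fKn(G)=\Theta(n/\log n)$.
\end{theorem}

They deduced the upper bound from the theorem of Frieze and Reed~\cite{FR} that $O(n^2/(\log n)^2)$ cliques typically suffice to cover the edges of a random graph. Guo, Patton and Warnke~\cite{GPW} later proved the same bound for a larger parameter, the Prague dimension. Both \cite{FR} and \cite{GPW} analyze a semi-random process. An elementary proof of Theorem~\ref{th:kneser} is given in Section~\ref{s:cover}.

\section{Representations by large differences}

Our main subject is the following relaxation of disjointness, due to Boros, Gurvich and Meshulam~\cite{BGM}.

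\begin{definition}
Let $k\geq 1$ be an integer. Finite sets $(A_v: v\in V(G))$ form a {\em $k$-min-difference representation} of $G$ if, for all $u\neq v$,
\[ uv\in E(G) \iff |A_u\setminus A_v|\geq k \ \text{ and }\ |A_v\setminus A_u|\geq k. \]
We write $\rmin(G)$ for the least $k$ for which such sets exist.
\end{definition}

Clearly $\rmin(G)\leq\fKn(G)$. Adding a private new element to each set turns a representation for $k$ into one for $k+1$, so a representation exists for every $k\geq\rmin(G)$.

Balogh and Prince~\cite{BP} showed by a Ramsey-type argument that $\rmin$ is unbounded, answering a question from~\cite{BGM}. The main theorem of F\"uredi and Kantor~\cite[Theorem~3]{FK} gives a nearly linear lower bound. Fix disjoint $n$-element sets $V_1,V_2$ and let $\Gnn$ consist of the $2^{n^2}$ bipartite graphs with these parts. In the random graph $\Gnnp$ each of the $n^2$ possible edges is present independently with probability $p$.

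\begin{theorem}[\cite{FK}]\label{th:main}
Let $0<c<\frac1{12}\log(1/\mu)$. With high probability $G\in\Gnnp$ satisfies
\[ \rmin(G)>c\,\frac{n}{\log n}. \]
In particular, almost all $G\in\Gnn$ have $\rmin(G)>0.057\,n/\log n$.
\end{theorem}

Our main purpose is to give a simpler proof of this theorem. The only earlier proof we know is the one in~\cite{FK}. It passes to a {\em reduced} representation, from which no element can be deleted, and its central lemma says that such a representation has at most $4kn$ elements. That lemma is proved by extracting two chains, cutting the ground set into a grid of atoms, and covering the grid with critical rectangles. The resulting incidence matrices are then counted in three stages.

We keep three ideas from~\cite{FK}: counting the representable graphs, sorting the sets by size, and following the changes between consecutive sets. The new point is that the sets we count {\em need not represent the graph}. Once two non-neighbors of each vertex are recorded, all undecided pairs can be settled inside an explicit set, which has at most $4kn$ elements by its definition. So the central lemma is not needed, and one telescoping sum does the counting. The entire proof is in Section~\ref{s:count}, which is independent of the later sections.

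For almost all graphs on $n$ vertices, the lower bound in~\cite{FK} is of order $\log n/\log\log n$, and Problem~18 there asks whether $n/\log n$ is the truth for $\Gnp$. In Section~\ref{s:gnp} we extend the method to show that it is.

\begin{theorem}\label{th:gnp}
There is a $c=c(p)>0$ such that with high probability $G\in\Gnp$ satisfies $\rmin(G)>cn/\log n$.
\end{theorem}

\section{Counting the representable bipartite graphs}\label{s:count}

\subsection{Sequences of sets with small losses}

\begin{lemma}\label{l:seq}
Let $n\geq 2$ and $k\geq 1$. Suppose that $T_0=\emptyset$ and $T_1,\dots,T_n\subseteq[4kn]$ satisfy $|T_{i-1}\setminus T_i|\leq k$ for all $i$. Then $\sum_{i}|T_{i-1}\triangle T_i|\leq 6kn$, and there are at most $(2n)^{6kn}$ such sequences.
\end{lemma}

\begin{proof}
Summing the identity
\[ |T_{i-1}\triangle T_i|=|T_i|-|T_{i-1}|+2|T_{i-1}\setminus T_i| \]
gives at most $|T_n|+2kn\leq 6kn$. The sequence is determined by the pairs $(i,x)\in[n]\times[4kn]$ with $x\in T_{i-1}\triangle T_i$. By the standard bound $\sum_{j\leq M}\binom Nj\leq(eN/M)^M$ for $1\leq M\leq N$, these pairs can be chosen in at most $(4en/6)^{6kn}<(2n)^{6kn}$ ways.
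\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $(A_v)$ be a $k$-min-difference representation of $G\in\Gnn$. Order all $2n$ vertices by nondecreasing $|A_v|$. For $u<v$ the smaller of the two differences is $A_u\setminus A_v$, so
\begin{equation}\label{eq:order}
uv\in E(G)\iff |A_u\setminus A_v|\geq k \qquad (u<v).
\end{equation}
From each vertex draw an arrow to its first later non-neighbor in $V_1$ and an arrow to its first later non-neighbor in $V_2$, whenever these exist. Put
\begin{equation}\label{eq:S}
S:=\bigcup_{u\to v}(A_u\setminus A_v), \qquad T_v:=A_v\cap S.
\end{equation}
There are at most $4n$ arrows and all of them are non-edges, so $|S|\leq 4kn$. Rename the elements so that $S\subseteq[4kn]$.

We claim that {\em the order, the arrows and the sets $T_v$ determine $G$}. Consider a pair $u<v$.

If there is a directed path from $u$ to $v$, then each element of $A_u\setminus A_v$ is lost at some arrow of the path, and therefore lies in $S$. Hence
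\begin{equation}\label{eq:path}
A_u\setminus A_v=T_u\setminus T_v,
\end{equation}
and \eqref{eq:order} decides the pair.

If there is no such path, then $uv$ is an edge. Indeed, the parts are independent, so consecutive vertices of a part are joined by an arrow. Thus every later non-neighbor of $u$ is reached by taking the arrow from $u$ into its part and then walking along that part. This proves the claim.

There are at most $(2n)^{2n}$ orders and at most $(2n)^{4n}$ systems of arrows. The sets $T_v$ of either part, listed in order, satisfy the hypothesis of Lemma~\ref{l:seq} by~\eqref{eq:order}. Therefore
\[ |\{G\in\Gnn:\rmin(G)\leq k\}|\leq(2n)^{6n+12kn}. \]
For $k=\lfloor cn/\log n\rfloor$ the right side is $e^{(12c+o(1))n^2}$. Each graph has probability at most $\mu^{n^2}$ in $\Gnnp$, and $12c<\log(1/\mu)$, so $\Pr(\rmin(G)\leq k)\to0$. For the last statement take $p=1/2$ and note that $(\log 2)/12>0.057$.
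\end{proof}

\section{Graphs without a bipartition}\label{s:gnp}

In $\Gnp$ there are typically no independent sets of linear size to walk along, so we need a different system of arrows. We find it with the help of a standard property of random graphs. Let $\ell:=\lceil(24/q)\log n\rceil$. Call a vertex $x\notin Y$ {\em good} for the set $Y$ if it has at least $q|Y|/2$ non-neighbors in $Y$.

\begin{lemma}\label{l:random}
With high probability $G\in\Gnp$ has the following property.

\smallskip
{\rm (P)}\quad If $|Y|\geq\ell$, then fewer than $\ell$ vertices outside $Y$ fail to be good for $Y$.
\end{lemma}

\begin{proof}
If (P) fails, then by averaging over the $\ell$-subsets of $Y$ we find two disjoint $\ell$-sets with fewer than $q\ell^2/2$ non-edges between them. Chernoff's inequality states that $\Pr({\rm Bin}(N,q)\leq qN/2)\leq e^{-qN/8}$, see~\cite[Theorem~2.1]{JLR}. So (P) fails with probability at most $n^{2\ell}e^{-q\ell^2/8}\leq n^{-\ell}$.
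\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gnp}]
Let $n$ be large and $1\leq k\leq n$. Suppose that $G$ satisfies (P) and has a $k$-min-difference representation $(A_v)$. Order the vertices by nondecreasing $|A_v|$, so that \eqref{eq:order} holds. Put
\[ L:=\lceil4\ell/q^2\rceil,\qquad t:=\lfloor(n-L)/(2L)\rfloor, \]
and take consecutive intervals $X_0,Y_1,X_1,\dots,Y_t,X_t$ of the order, each with $L$ vertices. Note that $t\ell=\Theta(n)$.

For $i=0,\dots,t$ in turn, choose $z_i\in X_i$ which is good for $Y_{i+1}$ (if $i<t$) and good for the set $Y_i'$ of non-neighbors of $z_{i-1}$ in $Y_i$ (if $i>0$). This is possible: we have $|Y_i'|\geq qL/2\geq\ell$, so (P) excludes fewer than $2\ell<L$ vertices. Now $z_{i-1}$ and $z_i$ have at least $q^2L/4\geq\ell$ common non-neighbors in $Y_i$. Let $W_i$ consist of $\ell$ of them, and draw the arrows
\[ z_{i-1}\to w\to z_i \qquad (w\in W_i,\ 1\leq i\leq t). \]
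Define $S$ and $T_v$ by~\eqref{eq:S}. There are $2t\ell\leq n$ arrows, so we may assume $S\subseteq[kn]$. If $u\in W_i$, $v\in W_j$ and $i<j$, then a directed path leads from $u$ to $v$, and \eqref{eq:path} holds. Thus the sequence $(z_0,W_1,z_1,\dots,W_t,z_t)$ and the sets $T_v$ of its vertices decide the adjacency of $\binom t2\ell^2=\Omega(n^2)$ pairs.

We count these data. The sequence can be chosen in at most $n!$ ways. The sets $Z_i:=T_{z_i}$ satisfy $|Z_{i-1}\setminus Z_i|\leq2k$, since two arrows lead from $z_{i-1}$ to $z_i$. Extend $Z_0,\dots,Z_t$ to length $n$ by repeating $Z_t$, and apply Lemma~\ref{l:seq} with $2k$ in place of $k$. It shows that there are at most $(2n)^{12kn}$ choices for these sets, and that
\begin{equation}\label{eq:gain}
\sum_{i=1}^t|Z_i\setminus Z_{i-1}|\leq12kn.
\end{equation}
Given the $Z_i$, the set $T_w$ of a vertex $w\in W_i$ is determined by
\[ T_w\setminus Z_i,\qquad Z_{i-1}\setminus T_w,\qquad T_w\cap(Z_i\setminus Z_{i-1}). \]
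The first two sets have fewer than $k$ elements, so each has at most $(kn+1)^k$ possible values. By~\eqref{eq:gain}, the third sets of all the vertices $w$ together can be chosen in at most $2^{12kn\ell}$ ways. The total number of choices is at most
\[ n!\,(2n)^{12kn}(kn+1)^{2kn}\,2^{12kn\ell}=e^{O(kn\log n)}. \]
A random graph agrees with a fixed choice with probability at most $\mu^{\binom t2\ell^2}$. Together with Lemma~\ref{l:random} this gives
\[ \Pr(\rmin(G)\leq k)\leq o(1)+e^{O(kn\log n)-\Omega(n^2)}, \]
which tends to $0$ for $k=\lfloor cn/\log n\rfloor$ if $c=c(p)$ is small enough.
\end{proof}

\section{Covering the non-edges by independent sets}\label{s:cover}

The upper bounds start from a classical device for covering graphs with complete bipartite graphs: cut the vertex set into small blocks, and classify the other vertices by their neighborhoods in each block. It goes back to Lupanov~\cite{Lup}, and Csirmaz, Ligeti and Tardos~\cite{CLT} used it in their proof of the Erd\H os--Pyber theorem~\cite{EP}. We take the blocks to be independent sets, and split the classes into independent sets as well.

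\begin{lemma}\label{l:cover}
Let $m,s\geq1$ and let $G$ be a graph on $n$ vertices. If every set of $m$ vertices contains an independent set of size $s$, then
\[ \fKn(G)\leq\frac{2n}{s}+(2^s+1)m+1. \]
\end{lemma}

\begin{proof}
Any vertex set $Y$ can be split into at most $|Y|/s+m$ independent sets of size at most $s$: remove independent $s$-sets as long as possible, and take the remaining vertices singly. Split $V(G)$ in this way, and call the pieces {\em blocks}.

Fix a block $Q$. For $R\subseteq Q$ let $Y_R$ consist of the vertices outside $Q$ whose set of non-neighbors in $Q$ is exactly $R$. Split each $Y_R$ as above, and for each piece $K$ form the independent set $R\cup K$. The classes $Y_R$ partition $V(G)\setminus Q$, so we have formed at most $n/s+2^sm$ sets. They cover all non-edges between $Q$ and $V(G)\setminus Q$, and each vertex outside $Q$ lies in exactly one of them.

Let $\mathcal C$ consist of all the blocks and all the sets formed from them, and put $A_v:=\{C\in\mathcal C:v\in C\}$. For $u\neq v$ the sets $A_u$ and $A_v$ meet exactly when $uv$ is a non-edge. The block of $v$ contributes at most $1+n/s+2^sm$ members to $A_v$, and each of the at most $n/s+m-1$ other blocks contributes one. Finally, pad the sets with private elements to the common size $1+\max_v|A_v|$. This also makes them distinct.
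\end{proof}

In a bipartite graph the hypothesis holds with $m=2s$. Taking $s=\lfloor\frac12\log_2n\rfloor$ shows that Theorem~\ref{th:main} has the right order of magnitude. In~\cite{FK} the following bound was proved for random bipartite graphs.

\begin{corollary}\label{co:bip}
Every $G\in\Gnn$ satisfies $\rmin(G)\leq\fKn(G)=O(n/\log n)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:kneser}]
Assume (P), and let $W$ be a set of at least $2\ell$ vertices. Remove $\ell$ vertices from $W$. One of them is good for the rest, so it has at least $q|W|/4$ non-neighbors in $W$. Select this vertex, replace $W$ by these non-neighbors, and repeat. It follows that any $m:=\lceil2\ell(4/q)^s\rceil$ vertices contain an independent set of size $s$. For
\[ s:=\left\lfloor\frac{\log n}{2\log(8/q)}\right\rfloor \]
we have $2^sm=O(\sqrt n\log n)$, and Lemma~\ref{l:cover} gives $\fKn(G)=O(n/\log n)$.

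The lower bound follows from Theorem~\ref{th:gnp}, but the direct argument of~\cite{FK} is quicker. With high probability vertex $1$ has $\Omega(n)$ non-neighbors and all independent sets have size $O(\log n)$. The vertices whose sets contain a given element are independent, so $A_1$ must have $\Omega(n/\log n)$ elements.
\end{proof}

With these values of $m$ and $s$, the family $\mathcal C$ has at most
\[ (n/s+m)(1+n/s+2^sm)=O(n^2/(\log n)^2) \]
members. Passing to the complement of $G$, we also recover the theorem of Frieze and Reed.

\section{Conclusion}

The results above show that, with high probability, $\rmin$ and $\fKn$ are both of order $n/\log n$ in $\Gnnp$ and in $\Gnp$. For bipartite graphs this is also the order of the maximum, by Corollary~\ref{co:bip}. For general graphs the Kneser rank can be linear in $n$, as the complement of a star shows. So Lemma~\ref{l:cover} cannot settle the following question of F\"uredi and Kantor, and we leave it open.

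\begin{prob}[\cite{FK}]
Is the largest value of $\rmin$ on graphs with $n$ vertices $o(n)$?
\end{prob}

\end{document}
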